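\documentclass[a4paper,11pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}[thm]{Algorithm}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mult}{\operatorname{\mathsf{M}}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\Pf}{\Psi^{\mathrm{f}}}

\begin{document}

\title[Canonical Heights of Algebraic Points]{Computing Canonical Heights of Algebraic Points on Elliptic Curves in Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
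We give a deterministic algorithm for the canonical height of a point of arbitrary degree on an elliptic curve over the rationals. Its running time is almost linear in the size of the curve, in the size of the minimal polynomial of the point, and in the degree times the precision. For rational points we remove a logarithmic factor from the bound of M\"uller and Stoll. Both of our bounds have one further, explicit term. It pays for the numerical evaluation of a linear form in logarithms, a step that the earlier bound does not count.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $E$ be an elliptic curve with a Weierstrass equation~$W$ over~$\Z$, and let $\hat h$ be its canonical height. Heights of rational points enter the computation of Mordell--Weil groups and regulators. Points of large degree appear in the study of Heegner points and of Lehmer's problem. We ask how fast $\hat h(P)$ can be computed when the curve, the point, its degree and the precision all vary.

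Silverman's algorithms \cite{Sil88,Sil97} need some factorization into primes. M\"uller and Stoll \cite{MS} replaced it by factorization into coprimes. Write $\|\cdot\|$ for the largest absolute value of the coefficients, put $w=\log(2+\|W\|)$, and let $\Mult(d)$ be the cost of multiplying $d$-bit integers. For $P\in E(\Q)$, of naive height~$h(P)$, and for $d\ge2$ bits of absolute precision, the time bound of \cite[Theorem~1.1]{MS} is
\begin{equation}\label{old}
 \ll \log(d+h(P))\Mult(d+h(P))+(\log w)\Mult(w\log w)+\log(d+w)^2\Mult(d+w).
\end{equation}
The method has been adapted to genus two~\cite{MS2} and to rational maps~\cite{Wells}, again with complexity bounds for rational points.

Our main theorem treats all of $E(\bar\Q)$, uniformly in the degree. Since $\hat h(P)$ depends only on the Galois orbit of~$x(P)$, we specify $P\ne O$ by the minimal polynomial $F\in\Z[x]$ of~$x(P)$. We also need the quantity
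\[
 \kappa=\log\operatorname{lcm}\{-v_p(j(E)) : p \text{ prime},\ v_p(j(E))<0\}.
\]
It vanishes if $j(E)$ has squarefree denominator, and $\kappa\ll\sqrt w$ always (Lemma~\ref{L:kappa}).

\begin{thm}\label{T:main}
Let $\eps>0$. Given $W$ and the minimal polynomial~$F$, of degree~$n$, of the $x$-coordinate of a point $P\in E(\bar\Q)$, we can compute $\hat h(P)$ to $d$~bits deterministically in time
\[
 \ll_\eps \bigl(n\log\|F\|+w+nd\bigr)^{1+\eps}+\kappa\Mult(d).
\]
\end{thm}

Here $n\log\|F\|+w$ measures the input and $nd$ allows $d$~bits for each conjugate. We need neither a minimal model nor the ring of integers of~$\Q(x(P))$. For comparison, the bound of \cite[Theorem~5]{MSW} for merely approximating the conjugates of~$x(P)$ is $\tilde O(n^3+n^2\log\|F\|+nd)$, where $\tilde O$ hides logarithmic factors. For points of bounded height on a fixed curve and $d\ll n$, that is cubic in~$n$, whereas Theorem~\ref{T:main} gives~$n^{2+\eps}$.

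In degree one we can also lower the logarithmic factors in~\eqref{old}.

\begin{thm}\label{T:rat}
If $x(P)\in\Q$, then we can compute $\hat h(P)$ to $d$~bits deterministically in time
\[
 \ll \Mult(h(P))+\log(d+w)\Mult(d+w)+\kappa\Mult(d).
\]
\end{thm}

The first two terms are the classical cost of one multiplication, one gcd and one logarithm.

The term $\kappa\Mult(d)$ needs an explanation. The non-archimedean algorithm of~\cite{MS} returns a formal sum $\sum\mu_i\log q_i$, and the proof of~\eqref{old} does not count the time needed to convert this sum into $d$~bits. There can be $\gg\sqrt w/\log w$ summands with distinct prime denominators (Example~\ref{Ex}), so this step is not free. Our term $\kappa\Mult(d)$ arises only from this step. \emph{If the sum is left unevaluated, as in~\cite{MS}, then the term can be deleted from both theorems.} In Theorem~\ref{T:main} it is also absorbed if $E$ is fixed or if $\max\{n,d^{-1}w\}\ge\sqrt w$. We have not been able to remove it in general.

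The proofs start from a closed formula for the non-archimedean terms. For points of large degree, these terms are then read off from Newton polygons of translates of~$F$. High precision is needed only where conjugates cluster, $p$-adically or in~$\C$, and the discriminant of~$F$ limits the total amount of clustering. To profit from this we must evaluate~$F$ to a precision far beyond the size of its coefficients without losing a factor~$n$. We do so with the method of Kedlaya and Umans~\cite{KU}. At infinity we follow Bost and Mestre~\cite{BM} in using a chain of $2$-isogenies, but we allow complex points and take only a bounded number of logarithms.

Section~\ref{heights} fixes notation. Sections \ref{nonarch} and~\ref{arch} treat the local terms, and Section~\ref{rational} proves Theorem~\ref{T:rat}. Sections \ref{eval} and~\ref{roots} supply the auxiliary results on~$F$ and its roots. Theorem~\ref{T:main} is proved in Section~\ref{algebraic}, and Section~\ref{examples} returns to the term~$\kappa\Mult(d)$.

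\section{Heights}\label{heights}

Let $b_2,b_4,b_6,b_8,c_4,c_6,\Delta$ be the usual quantities attached to~$W$. The roots of
\[
 f=4x^3+b_2x^2+2b_4x+b_6,\qquad \psi=3x^4+b_2x^3+3b_4x^2+3b_6x+b_8
\]
are the $x$-coordinates of the points of order $2$ and~$3$. On Kummer coordinates $(x_1,x_2)$, where $x=x_1/x_2$, duplication is given by
\[
 \delta(x_1,x_2)=\bigl(x_1^4-b_4x_1^2x_2^2-2b_6x_1x_2^3-b_8x_2^4,\ x_2^4f(x_1/x_2)\bigr).
\]
For a place $v$ of~$\Q$ and arguments in~$\bar\Q_v$, put
\[
 \Lambda_v(x_1,x_2)=\lim_{k\to\infty}4^{-k}\log\|\delta^{\circ k}(x_1,x_2)\|_v,\qquad \hl_v(x)=\Lambda_v(x,1).
\]
This is the local height of~\cite{MS}. It equals $2\lambda_v+\frac16\log|\Delta|_v$, where $\lambda_v$ is the local height of \cite[Chapter~VI]{ATAEC}. For a prime~$p$, define $\mu_p$ by $\hl_p(x)=\log^+|x|_p-\mu_p(x)\log p$. If $F_n$ is the leading coefficient of~$F$, then the decomposition of $\hat h$ into local heights and Gauss's lemma give
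\begin{equation}\label{decomp}
 n\hat h(P)=\log|F_n|+\sum_\alpha\hl_\infty(\alpha)-\Pf,\qquad \Pf=\sum_p\sum_\alpha\mu_p(\alpha)\log p.
\end{equation}
Here $\alpha$ runs through the roots of~$F$ in $\C$ and in~$\bar\Q_p$, respectively.

\begin{lemma}\label{L:isog}
Suppose that an isogeny $E\to E'$ of degree~$k$ over~$\bar\Q_v$ acts on Kummer coordinates by a pair~$\phi$ of forms of degree~$k$ with $\phi(1,0)=(1,0)$. Then $\Lambda'_v\circ\phi=k\Lambda_v$. In particular, a change of model with $x=u^2x'+r$ gives $\hl_v(x)=\hl'_v(x')+\log|u^2|_v$.
\end{lemma}

\begin{proof}
The maps $\phi\circ\delta$ and $\delta'\circ\phi$ are proportional and fix $(1,0)$, so they are equal. Now use $\log\|\phi(\cdot)\|_v=k\log\|\cdot\|_v+O(1)$ in the limit defining~$\Lambda'_v$.
\end{proof}

Time always means bit operations. We assume as usual that $\Mult(N)/N$ is nondecreasing, that $\Mult(2N)\ll\Mult(N)$ and that $\Mult(N)\in\tilde O(N)$. For $N$-bit numbers, quotients and roots of fixed order cost $\ll\Mult(N)$, while gcds, modular inverses, logarithms and exponentials cost $\ll(\log N)\Mult(N)$. Simultaneous reduction and Chinese remaindering take quasi-linear time. See~\cite{BZ} for these facts. The part $\gcd(X,Y^\infty)$ of~$X$ supported on the primes of~$Y$ also costs $\ll(\log N)\Mult(N)$: square $Y$ repeatedly modulo~$X$, then take one gcd.

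\section{Non-archimedean local error functions}\label{nonarch}

Put $U=\gcd(c_4^3,\Delta)$ and $J=|\Delta|/U$, so that $J$ is the denominator of~$j(E)$. Fix a prime~$p$, let $v$ be the valuation on~$\bar\Q_p$ with $v(p)=1$, and set
\[
 a=\tfrac16v(U),\qquad m=m_p=v(J).
\]
Write $[\sigma]_c=\min\{\max\{\sigma,0\},c\}$ and
\[
 g_{a,m}(\sigma)=[\sigma]_a+s-\frac{s^2}{m},\qquad\text{where } s=[\sigma-a]_{m/2};
\]
the last term is omitted if $m=0$. This expression is homogeneous of degree one in $(a,m,\sigma)$ and lies between $0$ and $\max\{\sigma,0\}$. It depends only on $[\sigma]_{v(\Delta)}$, because $a+m/2\le v(\Delta)$. If $c_4\neq0$, put
\[
 x_0=\frac{18b_6-b_2b_4}{c_4}=-\frac{b_2}{12}-\frac{c_6}{12c_4}.
\]
The following is a form of the formulas of N\'eron and Tate (compare~\cite{Sil88}) that is valid on non-minimal models and over all extensions of~$\Q_p$.

\begin{prop}\label{P:mu}
Let $r=x_0$ if $m>0$. If $m=0$, let $r$ be any root of~$f$ for odd~$p$, and any root of~$\psi$ for $p=2$. Then $v(r)\ge0$ and
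\[
 \mu_p(x)=g_{a,m}\bigl(v(x-r)\bigr)\qquad\text{for all } x\in\bar\Q_p .
\]
If $v(x)\ge0$, then moreover $[v(x-r)]_a=\min\{a,\ \frac13v(f(x)),\ \frac14v(\psi(x))\}$.
\end{prop}

\begin{proof}
Over a finite extension of~$\Q_p$, a change of model with $x=u^2x'+r_0$ leads to an equation~$W'$ that has good reduction if $m=0$, and is the Tate curve with $v(q)=m$ otherwise. Comparing $\Delta$ and~$c_4$ gives $v(u^2)=a$. As $W'$ is minimal, $v(r_0)\ge0$ by \cite[Proposition~VII.1.3]{AEC}. By \cite[Theorems VI.4.1 and~VI.4.2]{ATAEC},
\[
 -\hl'_p(x')/\log p=\min\{v(x'),0\}+s-s^2/m,\qquad s=[v(x')]_{m/2}.
\]
(On the Tate curve, $s$ is the valuation of the parameter of the point, normalized to lie in $[0,m/2]$.) Lemma~\ref{L:isog} now gives the formula for~$\mu_p$ with $r_0$ in place of~$r$.

Nothing changes if we replace $r_0$ by a number whose $x'$-coordinate has valuation at least~$m/2$. The second expression for~$x_0$ shows that it transforms like~$x$, and the first shows that $v(x_0')\ge m$ on the Tate curve. If $m=0$, then $r$ is integral on~$W'$, since the leading coefficient of the chosen polynomial is a unit.

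Finally, $f(x)/u^6$ and $\psi(x)/u^8$ are integral polynomials in~$x'$ of degrees $3$ and~$4$, and at least one of them has unit leading coefficient. So the minimum in the statement equals $a+\min\{v(x'),0\}$, which is $[v(x-r)]_a$ for integral~$x$.
\end{proof}

\begin{lemma}\label{L:kappa}
We have $\kappa\ll\sqrt w$.
\end{lemma}

\begin{proof}
Take a minimal set of primes $p\mid J$ for which the $m_p$ have least common multiple~$e^\kappa$, and let $k$ be its size. By minimality we can choose distinct primes $\ell_p\mid m_p$. For at least half of these~$p$, both $p$ and~$\ell_p$ are $\gg k\log k$. Hence $w\gg\sum m_p\log p\gg(k\log k)^2$, so $k\ll\sqrt w/\log w$. Since $m_p\ll w$, the claim follows.
\end{proof}

\section{Archimedean local heights}\label{arch}

Number the complex roots $e_1,e_2,e_3$ of~$f$ so that $|e_2-e_3|$ is, up to a factor close to~$1$, the smallest of their distances. Put
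\begin{equation}\label{legendre}
 c=\frac{e_3-e_2}{e_1-e_2},\qquad \zeta=\frac{x-e_2}{e_1-e_2}.
\end{equation}
Then $c$ lies in the compact set $\mathcal C=\{|c|\le2,\ \re c\le2/3\}$. By Lemma~\ref{L:isog},
\[
 \hl_\infty(x)=\hl_c(\zeta)+\log|e_1-e_2|,
\]
where $\hl_c$ (and likewise~$\Lambda_c$) refers to the curve $y^2=\zeta(\zeta-1)(\zeta-c)$. Theta functions can be evaluated in time $\ll(\log d)\Mult(d)$, see \cite{Lab,EK}, and complex elliptic logarithms are treated in~\cite{CT}. We need a bound that stays uniform as the curve degenerates, so we argue directly.

\begin{lemma}\label{L:degenerate}
Let $0<|c|\le\theta$, with $\theta$ sufficiently small. Suppose that $|\eta|,|\omega|\ge1$ and
\[
 \eta+\frac1\eta=2-\frac{4\zeta}{c}+O(\theta|\eta|),\qquad \omega+\frac1\omega=2+\frac{16}{c\eta}+O(\theta|\omega|).
\]
Then, uniformly in $\zeta\in\C$,
\[
 \hl_c(\zeta)=\log\Bigl|\frac{c\eta}{4}\Bigr|+\frac{(\log|\omega|)^2}{2\log|16/c|}+O(\theta^{1/2}).
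\]
\end{lemma}

\begin{proof}
Consider the Tate curve with small $q=t^2$. Up to sign, every nonzero point has a parameter $u\neq1$ with $|t|\le|u|\le1$. Put $y=u/(t(1-u)^2)$, so that $|y|\ge1-O(|t|)$ and $u+1/u=2+1/(ty)$. The $q$-expansions of the $x$-coordinate and of the local height \cite[Theorems V.1.1 and~VI.3.4]{ATAEC} give
\[
 X(u)=t\Bigl(y+\frac1y\Bigr)+O(|t|^2),\qquad \hl(X(u))=\log|ty|+\frac{(\log|u|)^2}{2\log|1/t|}+O(|t|).
\]
The points of order two have $X(-1)=-\frac14+O(|t|^2)$ and $X(\pm t)=\pm2t+O(|t|^2)$. The coordinate $\zeta=(X-X(t))/(X(-1)-X(t))$ therefore gives a Legendre curve with parameter $16t+O(|t|^2)$. This is holomorphic in~$t$, so it equals~$c$ for some $t=\frac c{16}(1+O(\theta))$. We obtain $\hl_c(\zeta)=\hl(X)+\log4+O(\theta)$ and $2-4\zeta/c=y+1/y+O(\theta|y|)$. It remains to compare $y$ with~$\eta$ and $1/u$ with~$\omega$.

We have $(y-\eta)(1-1/(y\eta))=O(\theta\max\{|y|,|\eta|\})$. So $y/\eta$ or $y\eta$ is $1+O(\theta^{1/2})$, and in both cases $|y/\eta|=1+O(\theta^{1/2})$. If $|y|\ge2$, then even $y/\eta=1+O(\theta)$, and the same argument applied to $1/u$ and~$\omega$ gives $|u\omega|=1+O(\theta^{1/2})$. If $|y|<2$, then both $|1/u|$ and~$|\omega|$ are $(1+O(\theta^{1/2}))/|ty|$. As $|\log|u||\le\log|1/t|$, the lemma follows.
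\end{proof}

\begin{prop}\label{P:arch}
There is an absolute constant~$C$ with the following property. Let $0\ne c\in\mathcal C$ and $\zeta\in\C$, with $|\log|c||$ and $\log^+|\zeta|$ at most~$2^d$. Suppose that they are given in floating point with errors at most $2^{-Cd}|c|$ and $2^{-Cd}\max\{|\zeta|,|c|\}$. Then we can compute $\hl_c(\zeta)$ to $d$~bits in time $\ll(\log d)\Mult(d)$.
\end{prop}

\begin{proof}
Let $\theta$ be a small constant multiple of~$4^{-d}$. We use floating point numbers with $O(d)$ bits. If $|c|\le\theta$, then we solve two quadratic equations and apply Lemma~\ref{L:degenerate}.

Otherwise we use Landen's transformation. Let $b=\sqrt{1-c}$ with $\re b>0$, and put
\[
 c'=\frac{c^2}{(1+b)^4}=\Bigl(\frac{1-b}{1+b}\Bigr)^2,\qquad \phi_c(X,Z)=\bigl(X(X-cZ),\ (1+b)^2Z(X-Z)\bigr).
\]
If $(X',Z')=\phi_c(X,Z)$, then $X'-Z'=(X-(1+b)Z)^2$ and $X'-c'Z'=(X-(1-b)Z)^2$. Hence $\phi_c$ comes from a $2$-isogeny, and $\Lambda_{c'}\circ\phi_c=2\Lambda_c$ by Lemma~\ref{L:isog}. From $3^{-1/2}\le\re b\le|b|\le3^{1/2}$ we get $|c|^2/81\le|c'|\le|c|^2/6$, and so $c'\in\mathcal C$. Starting from $(\zeta,1)$, after $k\ll\log d$ steps we reach a parameter~$c_k$ with $\theta^2\ll|c_k|\le\theta$ and a pair $(X,Z)$ with $\hl_c(\zeta)=2^{-k}\Lambda_{c_k}(X,Z)$.

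The components of~$\phi_c$ have no common nontrivial zero for any $c\in\mathcal C$, including $c=0$. Thus $\|\phi_c(\cdot)\|\asymp\|\cdot\|^2$ uniformly. Each step therefore multiplies the relative errors of~$c$ and of the vector by a bounded factor, and we obtain $(X,Z)$ with error at most $\theta^6\|(X,Z)\|$.

If $|Z|\le2\theta|X|$, then Lemma~\ref{L:degenerate} gives $\Lambda_{c_k}(X,Z)=\log|X|+O(\theta^{1/2})$. If $|Z|\ge\theta|X|$, then we know $X/(c_kZ)$ up to $O(\theta^2)$, and the lemma evaluates $\Lambda_{c_k}(X,Z)=\log|Z|+\hl_{c_k}(X/Z)$. In all, we have used $O(\log d)$ algebraic operations and $O(1)$ logarithms.
\end{proof}

\section{Computing the canonical height of rational points}\label{rational}

We need a coprime base for only two integers. Bernstein~\cite{dcba2} announced an algorithm for this that takes time $N(\log N)^{2+o(1)}$. We include a proof of the precise form that we use.

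\begin{lemma}\label{L:coprime}
Given positive $N$-bit integers $X$ and~$Y$, we can find in time $\ll(\log N)\Mult(N)$ a list of $\ll N^{2/3}$ pairwise coprime integers $q_i>1$ and exponents such that $X=\prod q_i^{\alpha_i}$ and $Y=\prod q_i^{\beta_i}$.
\end{lemma}

\begin{proof}
We run a Euclidean algorithm on all the pairs $(\xi,\eta)=(v_p(X),v_p(Y))$ at once. One round goes as follows. The parts of $X$ and~$Y$ prime to $\gcd(X,Y)$ are removed and, if nontrivial, added to the list. The remaining primes are split according to whether $\xi\ge\eta$ or $\xi<\eta$. By symmetry we consider the first class, so that $Y\mid X$.

Let $Z_j$ be the part of~$Y^{2^j}$ supported on the primes with $\xi\ge2^j\eta$; thus $Z_0=Y$. The primes dividing $Z_j^2/\gcd(Z_j^2,X)$ are those with $2^j\eta\le\xi<2^{j+1}\eta$. Let $Z'$ be the part of~$Z_j$ supported on them. Then $Z_{j+1}=(Z_j/Z')^2$. We pass the pair $\bigl(\gcd(X,Z'^2)/Z',\ \gcd(Y,Z')\bigr)$, whose exponents are $(\xi-2^j\eta,\eta)$, to the next round.

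There are $\ll\log N$ values of~$j$. For each, we reduce $X$ and~$Y$ modulo~$Z_j^2$ in time $\ll\Mult(N)$, and the rest costs $\ll(\log N)\Mult(\log Z_j)$. Since $\sum_j\log Z_j\le2\log X$, the round costs $\ll(\log N)\Mult(N)$. It multiplies every $\xi+\eta$, and hence the total size, by at most~$2/3$. So the same bound holds for all rounds together.

Each pair carries a $2\times2$ matrix that expresses the original exponents in terms of the current ones. Primes with the same original $(\xi,\eta)$ are never separated, and there are $\ll N^{2/3}$ distinct $(\xi,\eta)$, since their coordinates sum to~$O(N)$. This bounds the length of the list and shows that the bookkeeping is negligible.
\end{proof}

For $r\in\Q$, let $\operatorname{s}(r)$ be the sum of the prime factors of its denominator, with multiplicity. The \emph{partial fraction expansion} of~$r$ is $r=k+\sum_{\ell,j}k_{\ell,j}\ell^{-j}$, with $\ell$ prime, $j\ge1$, and integers $k$ and $0\le k_{\ell,j}<\ell$.

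\begin{lemma}\label{L:logs}
Let $q_i\ge2$ be integers, and let $r_i\in\Q$ be given by their partial fraction expansions, with least common denominator~$L$. Suppose that $\sum(1+|r_i|+\operatorname{s}(r_i))\log q_i\ll N$, and put $d'=d+\log N$. Then we can compute $\sum r_i\log q_i$ to $d$~bits in time
\[
 \ll(\log N)\Mult(N)+(\log d'+\log L)\Mult(d').
\]
\end{lemma}

\begin{proof}
Collecting terms, we write the sum as $\log Q+\sum_{\ell^j\mid L}\ell^{-j}\log Q_{\ell,j}$. Here $Q$ and the~$Q_{\ell,j}$ are power products of the~$q_i$ of total size $\ll N$, which we compute by product trees. The sum is the logarithm of
\[
 Q\prod_{\ell\mid L}\Bigl(Q_{\ell,1}\bigl(Q_{\ell,2}(\cdots)^{1/\ell}\bigr)^{1/\ell}\Bigr)^{1/\ell}.
\]
We evaluate this in floating point with $O(d')$ bits. An $\ell$th root costs $\ll(\log\ell)\Mult(d')$ by Newton's method, started from a value with $O(\log\ell)$ correct bits. Since $\sum_{\ell^j\mid L}\log\ell=\log L$, the bound follows.
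\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rat}]
Let $x(P)=x_1/x_2$ in lowest terms, and let $\Delta'$ be the largest divisor of~$\Delta$ prime to~$x_2$. By Proposition~\ref{P:mu}, only the primes of~$\Delta'$ contribute to~$\Pf$, and we may replace $x(P)$ by its residue $x\in\Z$ modulo~$\Delta'$. Reducing $x_1$ and~$x_2$ modulo~$\Delta$ costs $\ll\Mult(h(P)+w)$, after which all integers have $O(w)$ bits. Replace $U$ and~$J$ by their gcds with~$\Delta'$ and compute
\[
 A=\gcd\bigl(U^2,f(x)^4,\psi(x)^3\bigr),\qquad S=\gcd\bigl(J,\ \text{numerator of }(x-x_0)^2/c_4\bigr),
\]
with $S=1$ if $J=1$. In the notation of Section~\ref{nonarch} we have $v(A)=12[v(x-r)]_a$. We also have $v(S)=2s$, because $v(c_4)=2a$ when $m>0$. Write $S=\prod q_i^{\alpha_i}$ and $J=\prod q_i^{\beta_i}$ by Lemma~\ref{L:coprime}. Then
\[
 \Pf=\frac1{12}\log A+\frac12\log S-\sum_i\frac{\alpha_i^2}{4\beta_i}\log q_i .
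\]
Each $\beta_i$ divides some $m_p>0$, and $\sum\beta_i\log q_i\ll w$. There are $\ll w^{2/3}$ terms, so trial division gives their partial fraction expansions in time $\tilde O(w^{5/6})$. Lemma~\ref{L:logs} applies with $N=w$ and $\log L\le\kappa+\log12$.

The $|e_i|$ and $|e_i-e_j|^{-1}$ are at most~$e^{O(w)}$. Put $d'=d+\log_2(h(P)+w)+O(1)$. We compute the~$e_i$ by Cardano's formula, and $x(P)$ in floating point, to $O(d'+w)$ bits. This gives $c$ and~$\zeta$ as accurately as Proposition~\ref{P:arch} requires for precision~$d'$. Now~\eqref{decomp} yields $\hat h(P)$ within the stated time.
\end{proof}

\section{Evaluating the minimal polynomial}\label{eval}

From now on $n\ge2$. We fix integers $\tau$ and~$N$ such that the absolute values of the coefficients of~$F$ sum to at most~$2^\tau$ and
\[
 n\tau+w\le N\le2^\tau .
\]
We may assume that $N$ is large. \emph{Almost linear time} means time $\ll_\eps N^{1+\eps}$ for any prescribed $\eps>0$.

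We use two facts about complex polynomials of degree at most~$K$, with coefficients bounded by~$2^{O(B)}$, at a precision of $B\ge K$ bits.
\begin{enumerate}[(N1)]
\item Products, Taylor shifts by bounded amounts, remainders modulo monic polynomials with bounded zeros, and values at $O(K)$ bounded points can be computed in time $\tilde O(KB)$; see \cite{Sch,KS}.
\item Given $R\neq0$, we can find in time $\tilde O(KB)$ the linear factors of a polynomial~$\tilde R$ of degree at most~$K$ with $|R-\tilde R|\le2^{-B}$ on $|u|\le4$.
\end{enumerate}
The second fact is Pan's theorem~\cite{Pan}; see \cite[Theorem~2]{MSW}. It is stated there for polynomials with zeros in the unit disc. To reduce to that case, find a root of unity~$\xi$ with $|R(\xi)|\ge\|R\|/2$ and substitute $u=\xi+(20K^3y)^{-1}$. This costs $O(K\log K)$ bits of precision.

The next lemma is the multimodular method of Kedlaya and Umans~\cite{KU}, applied to a polynomial with small coefficients at large arguments.

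\begin{lemma}\label{L:KU}
Fix $s$. Let $\Phi\in\Z[X_1,\dots,X_s]$ have coefficients in $\{0,\pm1\}$ and degree less than~$\nu$ in each variable. Its values at a list of points of~$\Z^s$ of total bit size~$B$ can be computed in time $\tilde O(\nu^{s+2}+\nu^2B)$.
\end{lemma}

\begin{proof}
The value at a point of size~$B'$ has $O(\nu B')$ bits, so it is determined by its residues modulo the primes $\ll\nu B'$. We reduce the point modulo each of them and lift the result to~$\Z^s$. This leaves $O(\nu B)$ points in all, with coordinates $\ll\nu B$. The values at these points are determined by their residues modulo the primes $\ell\ll\nu\log(\nu B)$. For each such~$\ell$ we tabulate $\Phi$ on~$\F_\ell^s$, one variable at a time, with $O((\nu+\ell)^{s+1})$ operations in~$\F_\ell$. We look up the required values by sorting, and apply Chinese remaindering twice.
\end{proof}

A \emph{query} consists of $z\in\C$, $\rho>0$, a monic $A\in\C[u]$ of degree~$K$ with zeros in $|u|\le2$, and an integer $B\ge K$ with
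\begin{equation}\label{growth}
 \tau+n\log_2^+(|z|+8\rho)\le B .
\end{equation}
The numbers $z$, $\rho$ and the zeros of~$A$ are given as elements of~$\Q(i)$ with $\tilde O(B)$ bits. The \emph{size} of the query is~$KB$, and its answer is $F(z+\rho u)\bmod A$ to $B$~bits.

\begin{prop}\label{P:eval}
The following can be done in almost linear time.
\begin{enumerate}[\upshape(i)]
\item Answer a list of queries of total size $\tilde O(N)$.
\item Compute $F(y+T)$ in $(\Z/g\Z)[y,T]/(\chi(y),T^K)$, where $g\ge2$, $K\log g\ll N$, and $\chi$ is monic of degree at most~$4$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\nu=\lceil N^\eps\rceil$. Write the coefficients of~$F$ in binary, and write the exponents of $x$ and of~$2$ in base~$\nu$. This gives
\[
 F(x)=\Phi\bigl(x,x^\nu,x^{\nu^2},\dots;\ 2,2^\nu,2^{\nu^2},\dots\bigr),
\]
where the exponents shown are at most $n$ and~$\tau$, respectively. Here $\Phi$ is as in Lemma~\ref{L:KU}, with $\nu^s\le\nu^2n\tau$, so $s\le2+1/\eps$.

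By Kronecker substitution, the lemma also applies to arguments in~$\Z[y,T]$. An argument of degree at most~$3$ in~$y$ and less than~$K$ in~$T$, with $B$-bit coefficients, counts as having size $\nu^{O(1)}K(B+\log K)$. We may also allow a common denominator with $B$~bits, by homogenizing~$\Phi$ with one more variable.

For~(ii), compute the arguments of~$\Phi$ in the given ring by repeated squaring, lift them to $\Z[y,T]$, evaluate~$\Phi$, and reduce the result.

For~(i), note that the quotient of a polynomial~$\varphi$ by~$A$ is
\begin{equation}\label{quotient}
 \frac1{2\pi i}\oint_{|\xi|=8}\frac{\varphi(\xi)\,d\xi}{A(\xi)(\xi-u)}\qquad(|u|<8).
\end{equation}
Hence $\|\varphi\bmod A\|\le2^{O(K)}\max_{|u|=8}|\varphi|$. By~\eqref{growth}, the remainders of $(z+\rho u)^k$ for $k\le n$ are bounded by~$2^{O(B)}$. So repeated squaring and~(N1) compute the arguments of~$\Phi$ modulo~$A$ with a loss of $O(B\log n)$ bits. We round them to $O(\nu B)$ bits, let $y$ stand for~$i$, and evaluate $\Phi$ exactly, for all queries together. Finally we reduce modulo~$A$. As $\Phi$ has total degree~$O(\nu)$, these steps lose $O(\nu B)$ bits.

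In both cases the time is $\ll_\eps N^{1+O(\eps)}$.
\end{proof}

\section{Approximating the conjugates}\label{roots}

The algorithms of \cite{Pan,MSW} for the roots of~$F$ have worst-case bounds at least quadratic in~$n$. That of Moroz~\cite{Moroz} is quasi-linear when the roots are well conditioned. We need the following statement without such a hypothesis, and so we prove it in full.

\begin{prop}\label{P:roots}
In almost linear time we can find, for each complex root $\alpha$ of~$F$, an integer $T_\alpha\ge\tau$ and an approximation to~$\alpha$ with error at most~$2^{-5T_\alpha}$. They are such that all other roots have distance at least~$2^{-T_\alpha}$ from~$\alpha$, and $\sum_\alpha T_\alpha\in\tilde O(N)$.
\end{prop}

We have $|\disc F|=|F_n|^{n-2}\prod|F'(\alpha)|\ge1$ and $|F'(\alpha)|\le n2^\tau\max\{1,|\alpha|\}^{n-1}$. The Mahler measure of~$F$ is at most~$2^\tau$. Therefore
\begin{equation}\label{budget}
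 \log_2|\disc F|\le3n\tau\qquad\text{and}\qquad\sum_\alpha\log_2^+\frac1{|F'(\alpha)|}\le3n\tau .
\end{equation}

A \emph{chart} is a triple $(z,\rho,t_0)$ such that \eqref{growth} holds with $B=t_0$, and such that $\varphi(u)=F(z+\rho u)$ satisfies $\max_{|u|\le1}|\varphi|\ge2^{-t_0}$. Note that then $|\varphi|\le2^{t_0}$ for $|u|\le8$. We first construct an adaptive version of the hyperbolic covering of~\cite{Moroz}.

\begin{lemma}\label{L:charts}
In almost linear time we can find charts with $1/n\ll\rho\le8$ and $\sum t_0\min\{n,t_0\}\ll n\tau\log n$, such that the discs $|x-z|\le\rho$ cover the closed unit disc, and no point lies in more than $O(\log n)$ of the discs $|x-z|\le2\rho$.
\end{lemma}

\begin{proof}
Since $|F(0)|\ge1$, the triple $(0,1,\tau+3n)$ is a chart. It suffices unless $n/\tau$ exceeds a large constant, which we now assume.

We \emph{test} a triple $(z,\rho,t)$ satisfying~\eqref{growth} with $B=t$ by computing $\varphi\bmod u^{t+1}$ to $2t$~bits. The test succeeds if some computed coefficient has modulus at least~$2^{1-t}$, and then the triple is a chart. If it fails, then $\max_{|u|\le1}|\varphi|\le2^{-t/2}$, because the $k$th coefficient of~$\varphi$ is bounded by $2^t8^{-k}$. A test is a query of size~$O(t^2)$.

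Put $\theta_j=2^{-j}n$ and $\rho_j=2^{-j-5}$, where $j$ runs from~$0$ to the first value with $\theta_j<\tau$. The discs of \emph{generation}~$j$ have radius~$\rho_j$ and centres $z\in\rho_j\Z[i]$ with $2^{-j-2}\le1-|z|\le2^{1-j}$. There are $O(2^j)$ of them, they satisfy $|z|+8\rho_j\le1$, and they cover
\[
 \mathcal A_j=\{x:2^{-j-1}\le1-|x|\le2^{-j}\}.
\]
For such a disc~$\mathcal D$, put $\ell(\mathcal D)=2\tau-\log_2\max_{\mathcal D}|F|\ge\tau$. The function $\tau-\log_2|F|$ is nonnegative on the unit disc. By Jensen's formula its mean on every circle about~$0$ is at most~$\tau$. Integrating it over $0\le1-|x|\le2^{2-j}$, we find that $\sum\ell(\mathcal D)\ll2^j\tau$ in generation~$j$.

For each disc we test $(z,\rho_j,t)$ for $t=\tau,2\tau,4\tau,\ldots$ as long as $t\le\theta_j$. At the first success we keep the chart and call the disc \emph{light}. The other discs are \emph{heavy}. Every tested~$t$ is at most $\min\{\theta_j,4\ell(\mathcal D)\}$, so generation~$j$ contributes $\sum t^2\ll\theta_j2^j\tau=n\tau$.

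A heavy disc has $\ell(\mathcal D)\ge\theta_j/4$. So there are $\ll n\tau/\theta_j^2$ heavy discs in generation~$j$, and none in generation~$0$. For each of them we test $(z,2^{3-j},\lceil100\theta_j\rceil)$ and keep it on success. This again contributes $\sum t^2\ll n\tau$. All tests can be made in $O(\log n)$ calls to Proposition~\ref{P:eval}. The overlap is bounded within each generation.

Finally, let $|x|\le1$ and fix a radius of the unit disc through~$x$. In each generation~$j$, choose a disc containing a point of~$\mathcal A_j$ on this radius, namely $x$ itself if $x\in\mathcal A_j$. The discs of the last generation are heavy, so there is a first $j\ge1$ for which the chosen disc is heavy. Let $z$ be its centre. If $1-|x|>2^{-j}$, then $x$ lies in a light disc. Otherwise the disc of radius~$2^{3-j}$ about~$z$ contains~$x$ and also the light disc chosen in generation $j-1$. On the latter, $\max|F|\ge2^{-2\theta_j}$. So the test of the large disc succeeded.
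\end{proof}

\begin{lemma}\label{L:harnack}
Let $R$ be a polynomial with $|R|\le2^t$ on $|u|\le4$ and $|R(u_0)|\ge2^{-t}$ for some $|u_0|\le1$. Then $R$ has $O(t)$ zeros in $|u|\le2$. If $|u|\le2$ and $u$ has distance at least $\gamma\in(0,\frac12]$ from all zeros, then $-\log|R(u)|\le O(t\log(1/\gamma))$.
\end{lemma}

\begin{proof}
By the Poisson--Jensen formula, $\log(2^t/|R|)$ is the sum of a nonnegative harmonic function on $|u|<4$ and of the Green functions $\Gamma(\cdot,\beta)$ of this disc at the zeros~$\beta$. Its value at~$u_0$ is at most~$2t$. For $|\beta|\le3$ we have $\Gamma(u_0,\beta)\gg1$ and $\Gamma(u,\beta)\ll\log(1/\gamma)$. Harnack's inequality on $|u|<3$ applies to all other terms.
\end{proof}

Fix a chart, and let $t\ge t_1=t_0\lceil\log_2N\rceil^2$. As $N$ is large, we write $o(t)$ for quantities that are~$O(t_0)$. A \emph{model of level~$t$} is a monic polynomial~$G$, given by its zeros, with the following property. There are an open set $V\subset\{|u|<2\}$ containing these zeros and a polynomial~$H$ without zeros on~$\bar V$ such that
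\[
 |\varphi|\ge2^{-t}\text{ on }\partial V,\qquad |\varphi-GH|\le2^{-100t}\text{ on }\bar V,\qquad |GH|\le2^t\text{ on }|u|\le4 .
\]
By Rouch\'e's theorem, $\varphi$ has exactly $\deg G$ zeros in~$V$. Hence $\deg G\ll\min\{n,t_0\}$ by Lemma~\ref{L:harnack}.

\begin{lemma}\label{L:step}
Let $G\neq1$ be a model of level~$t$. With one query of size $O(t\deg G)$ and further time $\tilde O(t\deg G)$, we can divide the zeros of~$\varphi$ in~$V$ into two classes, as follows.
\begin{enumerate}[\upshape(i)]
\item For each zero of the first class we find a point~$\xi$ within $2^{-90t}$ of it, such that $\varphi$ has no other zero within $2^{-5t}$ of~$\xi$.
\item The zeros of the second class satisfy $|\varphi'|\le2^{-t}$. If there are any, we find a model of level~$25t$ whose open set contains exactly these zeros of~$\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $|u|\le4$, the monic factors of~$G$ and their first two derivatives are bounded by~$2^{o(t)}$. Since $|G|\ge1$ on $|u|=4$, we have $|H|\le2^t$ on $|u|\le4$. On~$\partial V$ we have $|GH|\ge2^{-t-1}$, hence $|H|\ge2^{-2t}$ and $|G|>2^{-3t}$. It follows that
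\begin{equation}\label{HV}
 |H|\ge2^{-2t}\text{ on }\bar V\qquad\text{and}\qquad\{|G|\le2^{-3t}\}\subset V .
\end{equation}
The first assertion is the minimum principle. The second holds because each component of this set contains a zero of~$G$.

Using~(N1), select a set of zeros of~$G$ that includes all those with $|G'|\ge2^{-3t}$ and none with $|G'|<2^{-4t}$. Write $G=G_1G_2$, where $G_1$ is monic and has the selected zeros. Let $\Omega$ be the union of the closed discs of radius~$2^{-5t}$ about them. Then $\Omega\subset V$ by~\eqref{HV}. On the disc about~$\xi$ we have $|G(u)|\ge2^{-4t-1}|u-\xi|$. By Rouch\'e's theorem for the radii $2^{-5t}$ and~$2^{-90t}$, this disc contains exactly one zero of~$\varphi$, and it lies within $2^{-90t}$ of~$\xi$. So (i) holds if the first class consists of the zeros in~$\Omega$.

Let $\beta\in V\setminus\Omega$ be a zero of~$\varphi$, so that $|G(\beta)|\le2^{-98t}$. Some zero of~$G$ lies within $(\deg G)|G(\beta)/G'(\beta)|$ of~$\beta$. If $|G'(\beta)|\ge2^{-5t/2}$, then this zero would be selected and $\beta$ would lie in~$\Omega$. Hence $|G'(\beta)|<2^{-5t/2}$. By~\eqref{HV}, the disc of radius~$2^{-4t}$ about~$\beta$ lies in~$V$. Cauchy's estimate gives
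\[
 |\varphi'(\beta)|\le2^{-96t}+|(GH)'(\beta)|\le2^{-96t}+2^{-3t/2}+2^{-97t}\le2^{-t}.
\]

It remains to construct the new model when $G_2\ne1$. At a selected zero, $|G_2(\xi)|=|G'(\xi)/G_1'(\xi)|\ge2^{-4t-o(t)}$, so $|G_2|\ge2^{-5t}$ on~$\Omega$. Together with~\eqref{HV}, this shows that
\[
 V''=\{|G_2|\le2^{-6t}\}\subset V\setminus\Omega .
\]
If $G_1\neq1$, then $1/G_1(u)=\sum_\xi G_2(\xi)/(G'(\xi)(u-\xi))$. So in all cases $|G_1|\ge2^{-10t}$ outside~$\Omega$, and
\[
 |\varphi|\ge2^{-12t}|G_2|-2^{-100t}\qquad\text{on }V\setminus\Omega .
\]
Thus the zeros of the second class are exactly the zeros of~$\varphi$ in $V'=\{|G_2|<2^{-7t}\}$. Moreover, $|\varphi|\ge2^{-21t}$ on the set $\Sigma=\{2^{-8t}\le|G_2|\le2^{-6t}\}$, which contains~$\partial V'$.

Let $R=\varphi\bmod G_2^{500}$. By~\eqref{quotient}, the quotient is at most~$2^{t_0+1}$ on $|u|\le4$. So $|R|\le2^{o(t)}$ there, and $|\varphi-R|\le2^{-3000t+o(t)}$ on~$V''$. One query and~(N2) give the factors of a polynomial~$\tilde R$ with $|R-\tilde R|\le2^{-3000t}$ on $|u|\le4$. It has no zeros in~$\Sigma$, so we can decide which of its zeros lie in~$V'$ by evaluating $G_2$ to $9t$~bits at those in $|u|\le2$. The monic polynomial with these zeros is a model of level~$25t$ with open set~$V'$.
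\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:roots}]
We first construct a model of level~$t_1$ in each chart of Lemma~\ref{L:charts}. Let $K=\min\{n+1,100t_1\}$ and $R=\varphi\bmod u^K$. One query and~(N2) give a factored polynomial~$\tilde R$ with $|\varphi-\tilde R|\le2^{-100t_1}$ on $|u|\le2$ and $|\tilde R|\le2^{t_0+2}$ on $|u|\le4$. Choose $r\in(1,2)$ at distance $\gg1/K$ from the moduli of its zeros. By Lemma~\ref{L:harnack}, $|\tilde R|\ge2^{-O(t_0\log N)}$ on $|u|=r$. So the zeros of~$\tilde R$ in $V=\{|u|<r\}$ define a model. Summed over the charts, the query sizes and the remaining work are $\tilde O(\sum Kt_1)\subset\tilde O(N)$.

Now apply Lemma~\ref{L:step} repeatedly, in all charts simultaneously, with one call to Proposition~\ref{P:eval} per round. A zero that survives level~$t$ gives a root~$\alpha$ with $|F'(\alpha)|\le2^{-t}/\rho\le2^{-t/2}$. Each root occurs in $O(\log n)$ charts. So by~\eqref{budget}, the sum of $t\deg G$ over all charts is $\ll n\tau\log n$ in every round after the first, and no zero survives a level $t>6n\tau$. There are thus $O(\log N)$ rounds, each taking almost linear time.

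This finds all roots with $|\alpha|\le1$. We do the same for $x^nF(1/x)$ and invert the results. As $2^{-\tau}\le|\alpha|\le2^\tau$, an approximation found at level~$t$ has error at most~$2^{-80t}$ in the coordinate~$x$, and its root has distance at least~$2^{-7t}$ from all others. We attach to it the power of two $T\in[7t,14t)$.

It remains to remove repetitions. Two approximations with $T\le T'$ have distance at most~$2^{1-5T}$ if they belong to the same root, and at least~$2^{-T-1}$ otherwise. For each of the $O(\log N)$ values of~$T$ we round all approximations with $T'\ge T$ to $2T$~bits, and detect equal or adjacent grid points by sorting. The sum of all the~$T$ is in $\tilde O(N)$, and so is the cost of this step.
\end{proof}

\section{Computing the canonical height of algebraic points}\label{algebraic}

Write $|\Delta|=D_1D_2D_3$, where $D_1=\gcd(\Delta,J^\infty)$, $D_2$ is odd and $D_3$ is a power of two. These factors are pairwise coprime and correspond to the three cases of Proposition~\ref{P:mu}. Let $(D,\chi)$ be one of
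\[
 (D_1,\ y-x_0),\qquad(D_2,\ f(y)/4),\qquad(D_3,\ \psi(y)/3),
\]
with $D>1$, and put
\[
 C(T)=\sum_{j\ge0}C_jT^j=\prod_{\chi(r)=0}F(r+T).
\]
Let $p\mid D$. By Proposition~\ref{P:mu}, $\chi$ is $p$-integral, so $C$ is $p$-integral and primitive at~$p$. The proposition also gives
\begin{equation}\label{musum}
 \sum_{F(\alpha)=0}\mu_p(\alpha)=\frac1{\deg\chi}\sum_{C(\beta)=0}g_{a,m}(v(\beta)),
\end{equation}
where the roots~$\beta$ are counted with multiplicity. By the multiplicativity of Gauss norms,
\begin{equation}\label{gauss}
 \min_j\bigl(v(C_j)+j\sigma\bigr)=\sum_\beta[v(\beta)]_\sigma\qquad(\sigma\ge0).
\end{equation}
The polynomial~$C$ is too large to be written down. The next lemma shows that little of it is needed.

\begin{lemma}\label{L:cluster}
If $j\ge8$ and $v(C_i)\ge\gamma>0$ for all $i\le j$, then $j\gamma\le32\,v(\disc F)$.
\end{lemma}

\begin{proof}
For $\sigma=\gamma/j$, the left side of~\eqref{gauss} is at least~$j\sigma$. So for some root $r$ of~$\chi$, the numbers $s_\alpha=[v(\alpha-r)]_\sigma$ have sum $S\ge j\sigma/4\ge2\sigma$. Factor $F$ into primitive linear forms over~$\bar\Q_p$. This writes $v(\disc F)$ as a sum of nonnegative terms, one for each ordered pair $\alpha\ne\alpha'$. For integral roots the term is $v(\alpha-\alpha')$. Hence
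\[
 v(\disc F)\ge\sum_{\alpha\ne\alpha'}\min\{s_\alpha,s_{\alpha'}\}\ge\sum_{\alpha\ne\alpha'}\frac{s_\alpha s_{\alpha'}}{\sigma}\ge\frac{S(S-\sigma)}{\sigma}\ge\frac{j^2\sigma}{32}.\qedhere
\]
\end{proof}

In the following algorithm, the $C_i$ are computed only modulo the first argument of the gcd in which they occur. We obtain them from Proposition~\ref{P:eval}(ii) by taking the norm down to $(\Z/g\Z)[T]/(T^K)$, which is a determinant of size at most~$4$.

\begin{algo}\label{algo}\strut
\begin{enumerate}[1.]
\item Set $g=D$. Replace $g$ by $\gcd(g^2,C_0,\dots,C_8)$ until it no longer changes. Call the result~$G_8$.
\item For $0\le j<8$, set $G_j=\gcd(D^8G_8,C_0,\dots,C_j)$.
\item For $k=8,16,32,\dots$, as long as $G_k>1$, compute $C_0,\dots,C_{2k}$ modulo~$G_k$. Then compute $G_j=\gcd(G_k,C_{k+1},\dots,C_j)$ successively for $k<j\le2k$.
\item Compute a coprime base for $D$, $U$, $J$ and all the~$G_j$, and factor these numbers over it. Write $v_q$ for the exponent of a base element~$q$.
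\item For each base element $q\mid D$, find the lower convex hull of the points $(j,v_q(G_j))$, up to the first~$j$ with $v_q(G_j)=0$. If its segments have horizontal lengths~$\ell_i$ and slopes~$-\sigma_i$, set
\[
 r_q=\frac1{\deg\chi}\sum_i\ell_i\,g_{v_q(U)/6,\,v_q(J)}(\sigma_i).
\]
\item Return the formal sum $\sum_qr_q\log q$.
\end{enumerate}
\end{algo}

\begin{prop}\label{P:finite}
Algorithm~\ref{algo} computes the contribution of the primes $p\mid D$ to~$\Pf$ in almost linear time. Its output can be evaluated to $d\le\tau$ bits in almost linear time plus $O(\kappa\Mult(d))$.
\end{prop}

\begin{proof}
Let $p\mid D$. After $k\ge1$ passes through step~1, $v(g)$ is the minimum of $2^kv(D)$ and $v(C_0),\dots,v(C_8)$. By Lemma~\ref{L:cluster}, the step ends after $O(\log N)$ passes. It follows that $v(G_j)=\min_{i\le j}v(C_i)$ for all $j\ge8$. As $C$ is primitive, $G_j=1$ for $j\ge4n$.

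We claim that for $0\le\sigma\le v(D)$ the minimum in~\eqref{gauss} is unchanged if each $C_j$ is replaced by~$G_j$. It cannot increase, as $v(G_j)\le v(C_j)$. It cannot decrease, as $v(C_i)+j\sigma\ge v(C_i)+i\sigma$ for $i\le j$, and $8v(D)+v(G_8)\ge v(G_8)+8\sigma$. So the positive~$v(\beta)$ and the negated slopes of the descending part of the hull of the points $(j,v(G_j))$ agree, with multiplicities, after truncation at $v(D)=v(\Delta)$. This truncation does not affect~$g_{a,m}$. If $q$ is the base element divisible by~$p$, then $v=v(q)v_q$ on the numbers in step~4. By homogeneity, \eqref{musum} equals $v(q)r_q$. This proves correctness.

By Lemma~\ref{L:cluster} and~\eqref{budget}, we have $j\log G_j\ll n\tau$ for $j\ge8$, and so $\log G_j\ll N$ for $j<8$. Steps 1 to~3 therefore consist of $O(\log N)$ admissible calls to Proposition~\ref{P:eval}(ii), together with arithmetic on data of total size $\tilde O(N)$. Bernstein's algorithm~\cite{dcba} computes a coprime base of any finite set of integers, and their factorizations over it, in time quasi-linear in their total size. This covers step~4. In step~5 we have $\sum_q(\sum_i\ell_i)\log q\le\sum_j\log G_j\in\tilde O(N)$, so this step is also quasi-linear.

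The denominator of~$r_q$ divides $432\max\{1,v_q(J)\}\operatorname{lcm}_i(\ell_i)$. Hence $\operatorname{s}(r_q)\ll1+v_q(J)+\sum_i\ell_i$, and the partial fraction expansions can be found in total time $\tilde O(N)$. Also $0\le r_q\le v_q(G_0)$. So Lemma~\ref{L:logs} applies with size parameter in $\tilde O(N)$. Since $\ell_i\le4n$, and $v_q(J)$ divides $m_p$ for $p\mid q$, we have $\log L\ll n+\kappa$. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Theorem~\ref{T:rat} we may assume $n\ge2$. Put $N_0=n\log\|F\|+w+nd$ and $d'=d+\log_2N_0+O(1)$. Let $\tau$ be a sufficiently large constant multiple of $\log\|F\|+d'$, and let $N=n\tau+\lceil w\rceil\in\tilde O(N_0)$. We evaluate the terms of~\eqref{decomp} to $d'$~bits. Proposition~\ref{P:finite} takes care of~$\Pf$.

Compute $e_1,e_2,e_3$ once, to $O(N)$ bits, and from them $c$ and $e_1-e_2$ in floating point. Then apply Proposition~\ref{P:roots}. Using $O(T_\alpha)$ leading bits of~$e_2$, we can certify for each root either that $|\alpha-e_2|\ge2^{-T_\alpha-3}$ or that $|\alpha-e_2|\le2^{-T_\alpha-2}$.

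In the first case we obtain $\alpha-e_2$, and hence the number~$\zeta$ of~\eqref{legendre}, with relative error at most~$2^{-\tau}$.

By the separation of the roots, the second case occurs for at most one~$\alpha$. We refine this root to $O(N)$ bits by Newton's method. Near~$\alpha$ we have $F'/F=(x-\alpha)^{-1}+O(n2^{T_\alpha})$, so the iteration converges quadratically from our approximation. Each of its $O(\log N)$ steps is one query with $A=u^2$ and $B\ll N$, by~\eqref{budget}. Since $|e_2-e_3|\ge e^{-O(w)}$, we obtain $\zeta$ with error at most $2^{-\tau}\max\{|\zeta|,|c|\}$.

Proposition~\ref{P:arch} now gives all $n$ values $\hl_\infty(\alpha)$ in time $\ll n(\log d')\Mult(d')\in\tilde O(N)$.
\end{proof}

\section{An example}\label{examples}

The linear forms behind the term $\kappa\Mult(d)$ really occur as parts of canonical heights.

\begin{ex}\label{Ex}
Let $q_i\ge3$ be odd and pairwise coprime, and let $k_i\ge2$. Put $Q=\prod q_i$ and $D=\prod q_i^{k_i}$, and consider
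\[
 W\colon y^2=x(x-D)(x-Q+1),\qquad x(P)=Q .
\]
Modulo an odd prime $p\nmid Q$, the number~$Q$ is not a multiple root of the cubic, so $\mu_p=0$. For $p\mid q_i$, Proposition~\ref{P:mu} applies with $a=0$, $m=2k_iv(q_i)$ and $s=v(q_i)$. Therefore
\[
 \Pf=\mu_2(Q)\log2+\log Q-\frac12\sum_i\frac{\log q_i}{k_i}.
\]
A quadratic twist makes $P$ rational without changing $\hat h(P)$ or the order of magnitude $w\asymp\log D$. All terms of~\eqref{decomp} other than the last sum can be computed in time $\ll\log(d+w)\Mult(d+w)$. So every algorithm for canonical heights of rational points also evaluates $\sum_ik_i^{-1}\log q_i$.

For instance, let $q_i=k_i$ run through the odd primes up to~$X$. Then $w\asymp X^2$ and $\kappa\asymp X$, so Lemma~\ref{L:kappa} is sharp. Deleting $\kappa\Mult(d)$ from Theorem~\ref{T:rat} would give $d$~bits of $\sum_{p\le X}(\log p)/p$ in time $\tilde O(d+X^2)$. We do not know whether this is possible.
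\end{ex}

We also leave open the analogue of Theorem~\ref{T:main} in which $E$ itself is defined over a number field of unbounded degree. The algorithms have not been implemented, and those of Sections \ref{eval} and~\ref{roots} are designed for the asymptotic bound rather than for practical use.

\end{document}
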